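\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\push}{\operatorname{push}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\tin}{\operatorname{in}}
\newcommand{\tout}{\operatorname{out}}
\newcommand{\fold}{\operatorname{fold}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}

\title{Intersections of sofic-Dyck shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sofic-Dyck shift, effective shift, simulation theorem, entropy, zeta function}

\begin{document}

\begin{abstract}
We study finite intersections of sofic-Dyck shifts whose call and return letters may differ. We prove a one-dimensional simulation theorem: a shift with $2^{O(n^\alpha)}$ blocks of length $n$, where $\alpha<1/2$, is a factor of such an intersection if and only if it is effective. We also determine all the entropies and all the zeta functions of these intersections. The entropies are the nonnegative upper semicomputable numbers, and two shifts suffice to obtain them. The zeta functions are the Euler products whose exponents are counted by nondeterministic Turing machines in linear time.
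\end{abstract}

\maketitle

\section{Introduction}

Sofic shifts are the shifts presented by finite automata. The Dyck shifts of Krieger \cite{Krieger} and the Markov-Dyck shifts \cite{KM} need a stack as well. B\'eal, Blockelet and Dima \cite{BBD} brought these families together in the class of sofic-Dyck shifts, whose languages are visibly pushdown \cite{AM}. Much of the sofic theory survives in this class. Emptiness is decidable, and the zeta function is algebraic \cite{BBD} and even $\mathbb N$-algebraic \cite{BD}.

The theory relies on a fixed partition of the alphabet into call, return and internal letters. Intersecting shifts with different partitions amounts to using several stacks. For finite words, Book and Greibach \cite{BG} showed that the letter-to-letter images of finite intersections of context-free languages are the languages accepted in nondeterministic linear time. Visibly pushdown automata with several stacks are studied in \cite{LMP,Bollig}. These results do not carry over directly to bi-infinite sequences. Such a sequence has no position where a computation can be initialized, its brackets need not be matched, and the constraints must also control all limit points.

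Difficulties of this kind have been overcome for shifts of finite type in higher dimension. Their emptiness is undecidable \cite{Berger,Robinson}. Their entropies were characterized by Hochman and Meyerovitch \cite{HM}, and their numbers of strongly periodic points by Jeandel and Vanier \cite{JV}. By a theorem of Hochman \cite{Hochman}, improved in \cite{AS,DRS}, every effective shift can be read on the lines of a sofic shift of higher dimension.

In this paper we show that stacks can take the place of the extra dimension. We call a finite intersection of sofic-Dyck shifts a multi-Dyck shift. Our main result, Theorem~\ref{thm.sim}, says that every effective shift with $2^{O(n^\alpha)}$ blocks of length $n$, where $\alpha<1/2$, is a factor of a multi-Dyck shift. The factor map is letter-to-letter, so that no letter is erased and no dimension is added. The analogous statement for sofic shifts of $\Z^2$ fails even for polynomial complexity \cite{DR}. We also show that some hypothesis besides effectiveness is needed.

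We then have a complete description of two conjugacy invariants. The entropies of multi-Dyck shifts are the nonnegative upper semicomputable numbers, and each of them is attained by an intersection of two finite-type-Dyck shifts (Theorem~\ref{thm.entropy}). Their zeta functions are the products $\prod_n(1-z^n)^{-c(n)}$ in which $c(n)$ counts the accepting computations on $1^n$ of a linear-time machine (Theorem~\ref{thm.zeta}).

Several ideas come from earlier work. Section~\ref{sec.entropy} enforces a substitution with crosses, in the manner of Robinson \cite{Robinson} and Mozes \cite{Mozes}. The Hilbert curve was used in tilings by Kari \cite{Kari}, and finite grids were encoded with two stacks by Bollig \cite{Bollig}. Section~\ref{sec.factors} adapts to stacks the self-simulation method of G\'acs \cite{Gacs} and of Durand, Romashchenko and Shen \cite{DRS} (see \cite{CGPV} for a recent general form). Here infinitely many levels share the same stacks, and each level compresses the sequence before passing it upwards. Section~\ref{sec.zeta} uses an aperiodic background as in \cite{JV} and a real-time simulation as in \cite{BG}.

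\section{Shifts}

We follow \cite{LM}. A \emph{shift} over a finite alphabet $A$ is the set $X$ of sequences of $A^\Z$ that avoid some set of words. It is \emph{effective} if this set can be chosen recursively enumerable. Subwords are always contiguous. A \emph{block} of $X$ is a finite subword of one of its sequences, and $\B_n(X)$ is the set of blocks of length $n$. A \emph{factor} of $X$ is its image under a block map.

Logarithms are in base $2$. The \emph{entropy} of a nonempty shift is
\[
h(X)=\lim_n\tfrac1n\log|\B_n(X)|=\inf_n\tfrac1n\log|\B_n(X)|.
\]
A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals. If $X$ has $o_n(X)$ orbits of cardinality $n$, its \emph{zeta function} is
\[
\zeta_X(z)=\prod_{n\ge1}(1-z^n)^{-o_n(X)}.
\]

\begin{lemma}\label{lem.eff}
A factor $Y$ of an effective shift $X$ is effective. If it is nonempty, its entropy is upper semicomputable.
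\end{lemma}
\begin{proof}
By compactness, $w$ is not a block of $Y$ if and only if, for some $n$, every extension by $n$ letters on both sides of every preimage of $w$ contains a forbidden word of $X$. This condition is recursively enumerable. The numbers $|\B_n(Y)|$ can therefore be approximated from above, uniformly in $n$.
\end{proof}

\section{Multi-Dyck shifts}

A \emph{tri-partition} divides an alphabet into call, return and internal letters. Two positions $i<j$ of a sequence are \emph{matched} if $i$ holds a call, $j$ holds a return, and the word between them is well parenthesized.

A \emph{Dyck automaton} is a finite labeled graph together with a set of allowed pairs of edges. A path is \emph{admissible} if the edges at any two matched positions of its label form an allowed pair. The labels of the bi-infinite admissible paths form a \emph{sofic-Dyck shift}. A sequence belongs to it if and only if each of its finite subwords labels an admissible path. These finite labels form a visibly pushdown language \cite{BBD}, and so they are accepted by a real-time deterministic pushdown automaton \cite{AM}.

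A \emph{multi-Dyck shift} is a finite intersection of sofic-Dyck shifts over a common alphabet, each with its own tri-partition. It is effective.

All the multi-Dyck shifts that we build have a special form. Fix $k$ tri-partitions of an alphabet, which we call \emph{stacks}, a relation $R_s$ for each stack $s$, and a finite set $F$ of words. The associated \emph{$k$-stack shift} consists of the sequences that avoid $F$ and in which any two letters matched for stack $s$ are related by $R_s$. It is an intersection of $k$ finite-type-Dyck shifts in the sense of \cite{BBD}. These are sofic-Dyck, so a $k$-stack shift is multi-Dyck.

It will be convenient to perform several stack operations per letter. The \emph{operations} are the symbols $\push_s(b)$ and $\pop_s(b)$, where $1\le s\le k$ and $b\in\{0,1\}$. If $u$ is a word of operations, $u_s$ denotes its projection on the operations of stack $s$. A finite or infinite word $u$ is \emph{legal} if, in each $u_s$, any push and pop that are matched carry the same bit. A finite word is legal exactly when it can be executed from some initial contents of the stacks.

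A finite word of operations on one stack is \emph{null} if it is legal and well parenthesized. For a bit string $v$, we write $\push_s(v)$ for the word that pushes its bits in order, and $\pop_s(v)$ for the word of pops such that $\push_s(v)\pop_s(v)$ is null. Deleting disjoint null subwords from a projection does not change the matching of the other positions. Hence it neither creates nor destroys legality.

A \emph{stack graph} is a finite graph in which each edge carries a letter and a finite word of operations. It \emph{presents} the set of labels of the bi-infinite paths whose word of operations is legal. By compactness, a sequence is in this set as soon as each of its finite subwords labels a legal path.

\begin{proposition}\label{prop.buffer}
A stack graph with $k$ stacks presents a letter-to-letter factor of a $k$-stack shift.
\end{proposition}
\begin{proof}
Let $d\ge1$ bound the number of operations on an edge. We view each stack as a pile of $d$-bit chunks lying under a buffer. The states of a new graph are the tuples $(q,\beta_1,\dots,\beta_k)$, where $q$ is an old state and the buffers $\beta_s$ are bit strings with $d\le|\beta_s|\le3d$.

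Take an old edge leaving $q$ whose operations can be executed on these buffers, and execute them. If buffer $s$ now has more than $3d$ bits, remove its $d$ bottom bits $\gamma$. The new edge is then a call for stack $s$, with symbol $\gamma$. If it has fewer than $d$ bits, add any $\gamma\in\{0,1\}^d$ at its bottom. The new edge is then a return with symbol $\gamma$. Otherwise it is internal.

The bi-infinite paths of the new graph in which matched edges have equal symbols form a $k$-stack shift. A finite path with this property can be executed from suitable piles, so it projects to a legal path. Conversely, a finite legal path lifts to such a path when it is executed from deep enough stacks. Compactness gives the result.
\end{proof}

\section{Entropy of multi-Dyck shifts}\label{sec.entropy}

Let $\tau$ be a finite set of Wang tiles and let $Y_\tau$ be its set of tilings of the plane. In this section we build a $2$-stack shift $Z_\tau$ that reads tilings along the Hilbert curve. The two stacks hold the edges lying on the two sides of the curve.

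\subsection{The substitution}

A \emph{type} $t$ for an axis-parallel square consists of the following data.
\begin{itemize}
\item Two adjacent corners, the entry and the exit. We call \emph{path $1$} the clockwise boundary path from the entry to the exit, and \emph{path $2$} the counterclockwise one.
\item A \emph{sign}, call or return, for each side.
\item A \emph{kind}, which is cross, horizontal or vertical, for each corner.
\item Numbers $\tin(t),\tout(t)\in\{1,2\}$. The first side of path $\tin(t)$, called the \emph{entry side}, must be a return. The last side of path $\tout(t)$, called the \emph{exit side}, must be a call.
\end{itemize}

We divide a square of type $t$ into four quarters of types $t_1,\dots,t_4$. Up to a similarity, the square is $[0,2]^2$, with entry $00$ and exit $20$, where $xy$ stands for $(x,y)$. If the similarity reverses orientation, the path numbers $1$ and $2$ are exchanged in what follows. The quarters are given by their paths:
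\[
\begin{array}{c|l|l}
 &\text{path }1&\text{path }2\\ \hline
t_1&00,01&00,10,11,01\\
t_2&01,02,12,11&01,11\\
t_3&11,12,22,21&11,21\\
t_4&21,20&21,11,10,20
\end{array}
\]
Outer sides inherit their signs from $t$, and the four outer corners inherit their kinds. An inner side is a call for the earlier quarter and a return for the later one. The center is a cross. The midpoint of a side of the square is horizontal or vertical according to the actual direction of this side. Finally $\tin(t_1)=\tin(t)$, $\tout(t_4)=\tout(t)$, and $\tout(t_i)=\tin(t_{i+1})$ equals $2,1,2$ for $i=1,2,3$. The table shows that the $t_i$ are types.

After $j$ subdivisions we get a sequence $H_j(t)$ of $4^j$ typed unit squares, which fill a square of side $2^j$. Subsquares of side $2^i$ have \emph{level} $i$. We write each unit square as four letters, one per side, first along path $1$ and then along path $2$. A letter of path $s$ is a call or a return for stack $s$ according to its sign, and it is internal for the other stack. The \emph{medians} of a square are the two segments that join the midpoints of opposite sides.

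\begin{lemma}\label{lem.curve}
The following hold in $H_j(t)$.
\begin{enumerate}
\item The two letters of each interior unit edge are matched with each other. The other calls and returns of stack $s$ list in order the unit edges of path $s$ of the whole square, with the signs given by $t$.
\item A lattice point inside a side has the direction of this side as its kind. If $j\ge1$, the center is a cross, and any other lattice point inside a median has the direction of this median as its kind.
\item If two subsquares of the same level are consecutive, the exit side of the first is the entry side of the second.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction, by concatenating the paths of each column of the table. In the first column the piece $12,11,12$ cancels. In the second column $11,01,11$ and $11,21,11$ cancel, and then $10,11,10$ does. Each piece is a side made of calls followed by the same side, reversed and made of returns. What remains is path $1$ and path $2$ of the whole square. Item (2) follows by induction from the definition of the kinds.

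In (3), the number $\tout$ of the first subsquare equals the number $\tin$ of the second, by construction. By (1) applied to the two subsquares, the letters of the exit side are matched with those of the entry side. By (1) applied to the whole square, they belong to the same edges.
\end{proof}

\subsection{The shift $Z_\tau$}

A \emph{label} is a pair $\lambda=(t,i)$ with $1\le i\le4$, and its type is $t_i$. A triple of labels $(\lambda,\lambda',\mu)$ with $\lambda=(t,i)$ is \emph{good} if the following conditions hold: $\lambda'=(t,i+1)$ when $i<4$, the index of $\lambda'$ is $1$ when $i=4$, and $\mu$ has type $t$ when $i=1$.

A \emph{star} assigns a label, called a \emph{signal}, to each of the four unit edges at a lattice point. A \emph{cell} is a unit square with a label, a tile of $\tau$, and a star at each corner. The two stars at the ends of a side must give it the same signal. The type of the label gives the corners their kinds, and the stars must obey the following rules.
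\begin{itemize}
\item At a cross, the four signals are equal.
\item At a horizontal corner, the west and east signals have a common value $\mu$. Let $\lambda$ be the south signal and $\lambda'$ the north signal. If the exit side of the type of $\lambda$ is its north side, then $(\lambda,\lambda',\mu)$ is good. If the exit side of the type of $\lambda'$ is its south side, then $(\lambda',\lambda,\mu)$ is good.
\item At a vertical corner, the same rule holds after a quarter turn.
\end{itemize}
The letters of $Z_\tau$ are the pairs formed by a cell and one of its sides. Its constraints are the following.
\begin{enumerate}
\item[(H1)] The letters come in groups of four, each spelling a cell.
\item[(H2)] Let two consecutive cells have labels $\lambda,\lambda'$, and let $\mu$ be the signal on the exit side of the first. Then $(\lambda,\lambda',\mu)$ is good, and $\tout$ of the first cell equals $\tin$ of the second.
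\item[(H3)] Matched letters name opposite sides, such as north and south. When the two cells are glued along these sides, their tiles fit and their stars agree at both common corners.
\end{enumerate}

\begin{lemma}\label{lem.blocks}
Let $x\in Z_\tau$ and $j\ge0$. Then $x$ is a concatenation of words of $4^j$ cells, called $j$-squares. Each of them has a label $\lambda$, and its cells have the types $H_j(t)$, where $t$ is the type of $\lambda$. If $j\ge1$, all edges of its medians have the signal $\lambda$, and its quarters are $(j-1)$-squares with labels $(t,1),\dots,(t,4)$. The cutting points can be computed from windows of $x$ whose length depends only on $j$.
\end{lemma}
\begin{proof}
The $0$-squares are the cells. Assume the statement for $j$. By Lemma~\ref{lem.curve}(1) and (H3), the cells of a $j$-square agree on the star at each of its lattice points.

Let $S,S'$ be consecutive $j$-squares with labels $\lambda,\lambda'$. By (H2), $\tout$ of $S$ equals $\tin$ of $S'$. By Lemma~\ref{lem.curve}(1), the $2^j$ letters of the exit side of $S$ are therefore matched, in reverse order, with those of the entry side of $S'$. These sides are opposite by (H3), and they are both read clockwise or both counterclockwise. Hence the matching glues $S$ to $S'$ along them.

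The exit side of $S$ has a constant signal $\mu$, by Lemma~\ref{lem.curve}(2). We claim that $(\lambda,\lambda',\mu)$ is good. For $j=0$ this is (H2). For $j\ge1$, a median of $S$ and a median of $S'$ end at the midpoint of the common side, and the claim is the rule of the star at this point.

Thus the $j$-squares come in groups of four, with labels $(t,1),\dots,(t,4)$, and these labels can be read in $x$. The cells of a group have the types $H_{j+1}(t)$, so they agree on their stars. By Lemma~\ref{lem.curve}(2), the two medians of the group carry a single signal. They contain the exit side of the first quarter, so this signal has type $t$. We take it as the label of the group.
\end{proof}

\begin{proposition}\label{prop.hilbert}
The shift $Z_\tau$ has no periodic point. It is nonempty if and only if $Y_\tau$ is nonempty, and in this case $h(Z_\tau)=h(Y_\tau)/4$.
\end{proposition}
\begin{proof}
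By Lemma~\ref{lem.blocks}, a period would be a multiple of $4^{j+1}$ for all $j$. A $j$-square carries a tiling of a square of side $2^j$, so $Y_\tau$ is nonempty if $Z_\tau$ is.

Let $T(n)$ be the number of tilings of a square of side $n$. Every interior edge of a $j$-square lies on a median of one of its subsquares. Hence a $j$-square is determined by its label, its tiles and the stars on its boundary, and there are at most $2^{O(2^j)}T(2^j)$ of them. We have $n^{-2}\log T(n)\to h(Y_\tau)$ by \cite[Theorem 3.1]{HM}. This gives $h(Z_\tau)\le h(Y_\tau)/4$.

Conversely, the map $t\mapsto(t_1)_3$ has a periodic point, since there are finitely many types. The third quarter of the first quarter of a square does not touch its boundary. We can therefore build an increasing sequence of typed squares, each a subsquare of the next, that exhausts the plane. We call this a \emph{hierarchy}. Its unit squares are ordered like $\Z$, and each of its squares has a label. Each unit edge lies on a median of exactly one square, and we take the label of this square as its signal. We then add any tiling of $Y_\tau$.

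Let us check the constraints. Let $p$ be a lattice point and let $Q$ be the smallest square that contains $p$ in its interior. If $p$ is the center of $Q$, it is a cross with four equal signals. Otherwise $p$ lies inside a median of $Q$. It is then the midpoint of the common side of two smaller squares of the same level, whose labels are the two transversal signals at $p$. If this side is the exit side of one of them, the other one comes next, by Lemma~\ref{lem.curve}(3). If the first one has label $(t,1)$, the side lies on a median of its parent, which has type $t$. So the star at $p$ obeys its rule. The same argument gives (H2), and (H3) follows from Lemma~\ref{lem.curve}(1).

We obtain a sequence of $Z_\tau$ from each tiling. Distinct patterns of $Y_\tau$ of side $2^j$ give distinct blocks of length $4^{j+1}$. Hence $h(Z_\tau)\ge h(Y_\tau)/4$.
\end{proof}

\begin{theorem}\label{thm.entropy}
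For a real number $h\ge0$, the following are equivalent.
\begin{enumerate}
\item $h$ is upper semicomputable.
\item $h$ is the entropy of an intersection of two finite-type-Dyck shifts.
\item $h$ is the entropy of a factor of a multi-Dyck shift.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 1.1]{HM}, every nonnegative upper semicomputable number is the entropy of a shift of finite type over $\Z^2$, and hence of some $Y_\tau$. We apply this to $4h$, and Proposition~\ref{prop.hilbert} shows that (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Lemma~\ref{lem.eff}.
\end{proof}

The emptiness of $Y_\tau$ is undecidable \cite{Berger}, which gives the following.

\begin{corollary}
It is undecidable whether two finite-type-Dyck shifts, each with its own tri-partition, have a common sequence.
\end{corollary}

From now on $Z$ denotes the shift $Z_\tau$ for a single tile that tiles the plane. It is nonempty, has entropy zero and has no periodic point.

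\begin{lemma}\label{lem.omega}
There are blocks $\omega_n\in\B_n(Z)$ that a multitape Turing machine computes in time $O(n)$.
\end{lemma}
\begin{proof}
Fix a hierarchy. For one of its squares $Q$, let $\theta(Q)$ record the labels of $Q$ and of its eight neighbors of the same level, and the signals on their sides. It takes finitely many values. It determines the values of $\theta$ on the four quarters of $Q$, through a morphism $\varphi$ of length $4$ that does not depend on the level. At level $0$ it determines the cell.

Choose a value $\theta$ that occurs at infinitely many levels. Erasing the lowest levels of a hierarchy and rescaling gives another hierarchy. Hence $\varphi^j(\theta)$ encodes a block of $Z$ for every $j$. It can be computed in time $O(4^j)$, and we take $\omega_n$ to be a prefix of the first such block that is long enough.
\end{proof}

\section{Factors of multi-Dyck shifts}\label{sec.factors}

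In this section $X\subseteq A^\Z$ is a nonempty effective shift with $\log|\B_n(X)|=O(n^\alpha)$, where $\alpha<1/2$. Fix a one-tape machine that enumerates forbidden words for $X$. Let $F_j$ be the set of words of length at most $j$ that it lists within $j$ steps.

We build a stack graph that presents $X$. Its paths carry an infinite tower of computations. Level $j$ receives the sequence in compressed form, compresses it further, checks that it avoids $F_j$, and simulates level $j+1$.

\subsection{Messages}

Choose an integer $a\ge2$ with $(a-1)/2a>\alpha$, and set
\[
\ell_j=4^{aj^2},\quad b_j=2^{(a-1)j^2},\quad L_j=16^{b_j},\quad N_j=L_{j+1}/L_j,\quad c_j=L_j2^{-(j+1)^2}.
\]
We consider only large $j$. Then these numbers are integral powers of $2$, the number $\ell_j$ divides $L_j$, and $|\B_{\ell_j}(X)|\le2^{b_j}$. Note that
\begin{equation}\label{eq.param}
b_j^2/\ell_j=4^{-j^2},\qquad \ell_j/\ell_{j-1}=2^{O(j)},\qquad N_{j-1}c_{j-1}=L_j2^{-j^2}.
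\end{equation}

A \emph{$j$-message} is a bit string that consists of a \emph{dictionary}, which is a list of $2^{b_j}$ words of $A^{\ell_j}$, followed by $L_j/\ell_j$ \emph{names} of $b_j$ bits each. It \emph{describes} the word of length $L_j$ obtained by replacing each name with its entry in the dictionary. We decode letters by a surjection from the bit strings of some fixed length onto $A$. The $j$-messages are then all the bit strings of a certain length $m_j$, and
\[
m_j=O(L_jb_j/\ell_j)=o(c_j).
\]
Fix for each $j$ a dictionary that lists $\B_{\ell_j}(X)$, possibly with repetitions. The \emph{canonical} message of a block of $X$ of length $L_j$ uses this dictionary and the least possible names. These dictionaries need not be computable.

\begin{lemma}\label{lem.test}
There is a deterministic multitape machine with the following properties. Its input consists of $j$, of $N=N_{j-1}$ many $(j-1)$-messages $\mu_1,\dots,\mu_N$, of a $j$-message $\mu$ that describes a word $w$, and of a word $y\in A^j$.
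\begin{enumerate}
\item If it accepts, then $w$ is the concatenation of the words described by $\mu_1,\dots,\mu_N$, the word $yw$ avoids $F_j$, and it outputs the last $j$ letters of $w$.
\item If $yw$ is a block of $X$ and $\mu,\mu_1,\dots,\mu_N$ are the canonical messages of $w$ and of its $N$ consecutive pieces, then it accepts in time $o(L_j2^{-j^2})$.
\end{enumerate}
Its number of tapes does not depend on $X$.
\end{lemma}
\begin{proof}
The machine checks that $\mu_1,\dots,\mu_N$ have the same dictionary. It cuts the sequence of all their names into groups of $\ell_j/\ell_{j-1}$ names, and pairs the $i$th group with the $i$th name of $\mu$. It sorts these pairs by merge sort and removes duplicates. For each remaining pair, it checks in the dictionaries that both components describe the same word.

In the same way it sorts the pairs of consecutive names of $\mu$, removes duplicates, and checks that each remaining pair describes a word that avoids $F_j$. It also checks $y$ followed by the word of the first name. Since $j\le\ell_j$, this gives (1).

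The input and the two lists have size $O(L_jb_j/\ell_{j-1})$, and merge sort makes at most $\log L_j=4b_j$ passes. By \eqref{eq.param}, this takes time
\[
O(L_jb_j^2/\ell_{j-1})=L_j4^{-j^2}2^{O(j)}.
\]
In case (2), at most $2^{b_j}$ pairs of the first list and $4^{b_j}$ pairs of the second list remain. Each one is checked in time $2^{b_j}\ell_j^{O(1)}$, which makes $L_j2^{-b_j}\ell_j^{O(1)}$ in all. Both bounds are $o(L_j2^{-j^2})$.
\end{proof}

\subsection{Steps and rounds}

A \emph{stack machine} is a finite nondeterministic automaton with a one-way binary input. Each transition reads an input bit, performs one operation on one of $k$ stacks, or does nothing. Every state has a loop that does nothing. A \emph{run} is a path from the initial state that reads the input correctly. Its word of operations need not be legal, so a pop acts as a guess.

Let $P$ be the transition table of a stack machine. We write $\langle e,j,P\rangle$ for a binary encoding, which begins with $e$, of a \emph{parity} $e\in\{1,2\}$, a level $j$ and the table $P$.

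A \emph{$j$-state} consists of a parity $e'$, a clock $0\le i<N_j$, a state of $P$, a position in the input $\langle e',j+1,P\rangle$, and a word $y\in A^j$. A \emph{$j$-step} leads from one $j$-state to another and produces a word $u$ of operations, as follows.
\begin{itemize}
\item Choose a $j$-message $\mu$ that describes a word $w$ such that $yw$ avoids $F_j$. Replace $y$ with the last $j$ letters of $w$.
\item If $i=0$, reset the state of $P$ and the input position to their initial values.
\item Choose $c_j$ further transitions of $P$ on its input. Let $u$ be $\push_{e'}(\mu)$ followed by their operations.
\item If $i=N_j-1$, require that $P$ is in an accepting state, and replace $e'$ with $3-e'$. In all cases add $1$ to $i$ modulo $N_j$.
\end{itemize}
A \emph{$j$-chain} is a finite or bi-infinite sequence of consecutive $j$-steps such that the concatenation of their words $u$ is legal. It \emph{spells} the concatenation of their words $w$.

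A round is the way in which a stack machine carries out a step. During a round of parity $e$, stack $e$ is reserved for the messages that come from the level below. The operations of $u$ on this stack are therefore postponed to the next round.

A \emph{$j$-record} is a $j$-state together with a word $\pi$ of at most $2c_j$ postponed operations on one stack. We encode records injectively with exactly $8c_j$ bits, which is possible when $P$ is fixed and $j$ is large. A \emph{$j$-round of parity $e$} consists of two records $r,r'$, a $j$-step from the state of $r$ to the state of $r'$, and $(j-1)$-messages $\mu_1,\dots,\mu_{N_{j-1}}$ that together describe the word $w$ of this step. The postponed word of $r'$ must be $u_e$. If $\pi$ is the postponed word of $r$, the \emph{effect} of the round is
\begin{equation}\label{eq.effect}
\begin{array}{ll}
\text{on stack }e:&\text{the empty word},\\
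\text{on stack }3-e:&\pop_{3-e}(\mu_1\cdots\mu_{N_{j-1}})\;\pi\;u_{3-e},\\
\text{on stack }3:&\pop_3(r)\;u_3\;\push_3(r'),\\
\text{on stack }s\ge4:&u_s.
\end{array}
\end{equation}
The round is \emph{canonical} if the hypothesis of Lemma~\ref{lem.test}(2) holds for it. A run \emph{realizes} the round if, on each stack, its operations give the effect after deletion of disjoint null subwords.

\begin{lemma}\label{lem.machine}
There is a stack machine $M$, whose number $k$ of stacks does not depend on $X$, with the following properties. Let $P$ be a table with $k$ stacks, let $j$ be large enough in terms of $P$, and let the input be $\langle e,j,P\rangle$.
\begin{enumerate}
\item No run of $M$ operates on stack $e$.
\item Every accepting run whose word of operations is legal realizes a $j$-round of parity $e$.
\item Every canonical $j$-round of parity $e$ is realized by an accepting run with exactly $N_{j-1}c_{j-1}$ transitions.
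\end{enumerate}
\end{lemma}
\begin{proof}
The machine first reads $e$ and keeps it in its finite control, which allows us to ensure (1). It uses the stacks $4,\dots,k$ as scratch space, with two stacks for each tape of a Turing machine. It starts each use of a stack as scratch space by pushing a bottom marker, and it does not go below this marker during that use.

It pops $N_{j-1}m_{j-1}$ bits from stack $3-e$ and $8c_j$ bits from stack $3$ into the scratch space, and it checks that the latter encode a record $r$. It guesses $\mu$ and applies Lemma~\ref{lem.test}. It completes the $j$-step by interpreting the table $P$ found in its input, and it computes $u$ and $r'$. It then writes on stack $4$ the list of the operations of \eqref{eq.effect} that remain to be done, and removes all other scratch data. It executes the part of the list that does not concern stack $4$. Finally it moves the rest of the list to stack $5$, removes its marker from stack $4$, executes this rest, removes its marker from stack $5$, and accepts.

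Suppose that the word of operations is legal. By induction along the run, each pop of scratch data is matched with the push that wrote it, and so it reads the correct bit. The computation is then correct and the scratch operations form null subwords. This proves (2).

For a canonical round, the test takes time $o(L_j2^{-j^2})$. Each interpreted transition takes time $O(j)$ when $P$ is fixed, and $jc_j=o(L_j2^{-j^2})$. The transfers take time $O(N_{j-1}m_{j-1}+c_j)$, because a binary counter has constant amortized cost. The parameters are computed in time $\ell_j^{O(1)}$. By \eqref{eq.param}, the total is less than $N_{j-1}c_{j-1}$ for large $j$. We pad the run with idle transitions to get (3).
\end{proof}

The machine $M$ does not depend on $P$, so we can now take $P$ to be the table of $M$ itself. Fix $j_0$ such that all the above holds for $j\ge j_0$.

\subsection{The simulation theorem}

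\begin{proposition}\label{prop.sound}
A sequence spelled by a bi-infinite $j_0$-chain belongs to $X$.
\end{proposition}
\begin{proof}
A sequence spelled by a bi-infinite $j$-chain avoids $F_j$. It is thus enough to show that it is also spelled by a $(j+1)$-chain.

The clock cuts the $j$-chain into periods of $N_j$ steps, with alternating parities $e_n$. Period $n$ pushes $N_j$ messages on stack $e_n$ and performs an accepting run of $M$ on $\langle e_n,j+1,P\rangle$. This run does not use stack $e_n$, and its other projections are subwords of those of the chain. It is therefore legal, and by Lemma~\ref{lem.machine} it realizes a $(j+1)$-round. Let $r_n,r'_n$ be the records of this round and let $u(n)$ be the word produced by its step.

Delete the null subwords, so that each run is replaced with its effect \eqref{eq.effect}. On stack $3$, the word $\push_3(r'_n)$ is immediately followed by $\pop_3(r_{n+1})$. They have the same length, so legality gives $r'_n=r_{n+1}$. Hence the $(j+1)$-steps are consecutive, and the postponed word of round $n+1$ is $u(n)_{e_n}$.

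On stack $e_n$, the pushes of the messages of period $n$ are immediately followed by the pops of the $N_j$ messages of round $n+1$. These messages are therefore the same. So the word $w$ of round $n+1$ is the word spelled by period $n$.

All these pushes and pops form null subwords, which we delete in turn. What remains on each stack $s$ is $\cdots u(n)_s\,u(n+1)_s\cdots$, and this word is legal. Thus the steps of the rounds form a $(j+1)$-chain that spells the same sequence.
\end{proof}

\begin{proposition}\label{prop.complete}
For $J\ge j_0$, every block of $X$ of length $L_J$ is spelled by a finite $j_0$-chain.
\end{proposition}
\begin{proof}
Let $x\in X$. For $j_0\le j\le J$, cut $x$ into consecutive words $w_j(n)$ of length $L_j$, indexed so that $w_J(0)$ starts at position $0$ and
\[
w_{j+1}(n+1)=w_j(nN_j)\cdots w_j(nN_j+N_j-1).
\]
We build, by downward induction on $j$, a $j$-chain indexed by $0\le n<L_J/L_j$. Its step $n$ will use the canonical message of $w_j(n)$, and its word $y$ will be formed by the $j$ letters of $x$ that precede $w_j(n)$.

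For $j=J$, take a single step with clock $0$ in which $P$ stays idle. Its word of operations contains only pushes.

Suppose that the $(j+1)$-chain is built. Give its steps alternating parities and start with an empty postponed word. Step $n$, together with the canonical messages of the pieces of $w_{j+1}(n)$, is then a canonical round. Lemma~\ref{lem.machine}(3) realizes it by an accepting run with $N_jc_j$ transitions. Cut this run into $N_j$ equal parts. Part $i$, together with the canonical message of $w_j(nN_j+i)$, defines the $j$-step of index $nN_j+i$, whose clock is $i$.

These steps are consecutive, and the messages pushed in period $n$ are those popped in round $n+1$. Delete null subwords as in the previous proof. On each stack there remain some initial pops, then a prefix of the projection of the $(j+1)$-chain, and then some final pushes. This word is legal, so we have a $j$-chain.

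The $j_0$-chain spells the subword of $x$ of length $L_J$ at a position that does not depend on $x$. As $x$ ranges over $X$, we get all blocks of this length.
\end{proof}

\begin{theorem}\label{thm.sim}
There is an absolute constant $k$ with the following property. Let $X$ be a shift with $\log|\B_n(X)|=O(n^\alpha)$ for some $\alpha<1/2$. The following are equivalent.
\begin{enumerate}
\item $X$ is effective.
\item $X$ is a letter-to-letter factor of an intersection of $k$ finite-type-Dyck shifts.
\item $X$ is a factor of a multi-Dyck shift.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). There are finitely many $j_0$-states and $j_0$-steps. Replace each step with a path of $L_{j_0}$ edges between its two states, labeled by its word $w$, and put its word $u$ on the first edge. This stack graph presents $X$, by Propositions~\ref{prop.sound} and~\ref{prop.complete}. Proposition~\ref{prop.buffer} gives (2). Clearly (2) implies (3), and (3) implies (1) by Lemma~\ref{lem.eff}.
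\end{proof}

\begin{example}
The Thue--Morse shift and the Sturmian shifts of computable slope are effective and have linear complexity. They are therefore factors of multi-Dyck shifts. None of them is a factor of a single sofic-Dyck shift, because a nonempty sofic-Dyck shift has a periodic point by the pumping lemma.
\end{example}

The hypothesis on the number of blocks cannot simply be removed.

\begin{proposition}\label{prop.counter}
There is an effective shift that is not a factor of any multi-Dyck shift.
\end{proposition}
\begin{proof}
Add a track of bits to $Z$. Let $X$ be the shift defined by the following condition: on each $j$-square with $j\ge2$, the two halves $u,v$ of the word of bits satisfy $u\cdot v=0$ modulo $2$. It is effective by Lemma~\ref{lem.blocks}.

Let $a_j$ be the number of bit words of length $4^{j+1}$ that satisfy the conditions up to level $j$, so that $a_1=2^{16}$. For $S\subseteq\{0,1\}^n$, orthogonality of the Hadamard matrix gives $|\sum_{u,v\in S}(-1)^{u\cdot v}|\le2^{n/2}|S|$. So $S$ has at least $|S|^2/4$ orthogonal pairs when $|S|\ge2^{n/2+1}$. By induction, $a_{j+1}\ge a_j^4/4$ and $\log a_j\ge\frac{23}{24}4^{j+1}+\frac23$. Entropy is continuous along decreasing intersections of shifts, and so $h(X)\ge23/24$.

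Suppose that $X$ is a factor of a multi-Dyck shift. By recording one edge of each Dyck automaton in each letter, we see that it is a factor of some $k$-stack shift $Y$. Let $R$ bound the lengths of the forbidden words of $Y$ and the window of the factor map. Choose an invariant measure on $Y$ whose image has entropy $h(X)$. Condition it on the event that a $j$-square starts at position $0$, and let $2n$ be the length of this square. By Abramov's formula, and since there are only $2^{o(n)}$ $j$-squares of $Z$, the pair $(u,v)$ on the square has entropy at least $\frac{23}{12}n-o(n)$.

Let $I=[0,n)$. The \emph{interface} of a sequence of $Y$ consists of its first and last $R$ letters on $I$ and of the following data for each stack: the list of its letters on $I$ that are matched outside $I$, whether $I$ contains a return that is matched nowhere, and whether it contains such a call. The probability that a position is matched at a distance greater than $D$ tends to $0$ as $D\to\infty$. By invariance, the interface has expected length $o(n)$, and hence entropy $o(n)$. So for large $j$, some interface occurs with more than $2^n$ pairs $(u,v)$.

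If two sequences have the same interface, we may replace the word on $I$ of one with that of the other. The pairs of letters matched outside $I$ or across its ends do not change, so the result is in $Y$. Its image still has a $j$-square on $[0,2n)$, because the cutting points far from $I$ have not moved. Hence every $u$ that occurs with this interface is orthogonal to every $v$ that occurs with it. This allows at most $2^n$ pairs, a contradiction.
\end{proof}

\section{Zeta function of multi-Dyck shifts}\label{sec.zeta}

A sequence $(c(n))_{n\ge1}$ is \emph{linear-time countable} if there is a nondeterministic multitape Turing machine whose computations on $1^n$ all stop within $O(n)$ steps, and which has exactly $c(n)$ accepting computations on this input.

\subsection{Counting periodic orbits}

\begin{lemma}\label{lem.power}
Let $X$ be presented by a Dyck automaton with $q$ states, and let $u$ be a nonempty word. The bi-infinite repetition $u^\infty$ belongs to $X$ if and only if $u^{q+1}$ labels an admissible path.
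\end{lemma}
\begin{proof}
The condition is necessary. For the converse, cut $u$ at a point where the number of calls minus the number of returns of the prefix is minimal. This gives a conjugate $v$ in which all returns are matched or all calls are matched. In both cases, two matched positions of $v^\infty$ lie in the same copy of $v$. The subword $v^q$ of $u^{q+1}$ labels an admissible path, which contains a cycle labeled by a power of $v$. The repetition of this cycle is admissible.
\end{proof}

\begin{proposition}\label{prop.count}
If $X$ is multi-Dyck, then $(o_n(X))$ is linear-time countable.
\end{proposition}
\begin{proof}
Order the alphabet. The orbits of cardinality $n$ correspond to the Lyndon words $u=u_1\cdots u_n$ with $u^\infty\in X$. The machine guesses $u$ and then works deterministically. It tests $u^\infty\in X$ in linear time, by applying Lemma~\ref{lem.power} to each of the sofic-Dyck shifts.

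It tests the Lyndon property by Duval's method \cite{Duval}. Start with $i=1$. For $j=2,\dots,n$, reject if $u_j<u_i$, increase $i$ if $u_j=u_i$, and reset $i$ to $1$ otherwise. Accept if $i=1$ at the end. With two copies of $u$ this takes linear time, since the cost of a reset is bounded by the number of increases since the previous one.
\end{proof}

\subsection{Realization}

\begin{proposition}\label{prop.realize}
If $c$ is linear-time countable, there are $k$ and a $k$-stack shift $X$ such that $o_n(X)=c(n)$ for all $n$.
\end{proposition}
\begin{proof}
Fixed points can be added with new letters, so we only treat $n\ge2$. Some letters of $X$ will be \emph{markers}. A \emph{segment} runs from a marker up to the letter before the next marker. We impose three groups of constraints.

\emph{First group: every periodic point contains a marker.} One track carries letters of $Z$. It must satisfy (H1) and (H2) on every window that contains no marker after its first letter. For each of the two stacks of $Z$, each letter also carries two bits $f^-,f^+$. They are meant to say that no call of the current segment is pending before the letter, and after it. We require the following.
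\begin{itemize}
\item At a marker $f^-=1$. Elsewhere $f^-$ is the bit $f^+$ of the previous letter.
\item At a call $f^+=0$. At an internal letter, or at a return with $f^-=1$, we have $f^+=f^-$.
\item If a return with $f^-=0$ is matched with a call, then (H3) holds for this pair, and $f^+$ of the return equals $f^-$ of the call.
\end{itemize}
In a sequence without markers, every matched return has $f^-=0$, by induction on the distance to its call. The track then belongs to $Z$, and the sequence is not periodic.

Let $\Omega_n$ be the block $\omega_n$ of Lemma~\ref{lem.omega} with the intended bits. It is computable in linear time. A concatenation of segments that carry $\Omega_n$ satisfies the constraints, because a return with $f^-=0$ is then matched inside its segment.

We may assume that the machine for $c$ makes binary choices, at most $dn$ of them on input $1^n$. Let $K$ be the set of words $w$ of length $n\ge2$ with two tracks, defined as follows. The first track is $\Omega_n$. The second has $d$ bits per letter and lists the choices of an accepting computation on $1^n$, padded with zeros. Then $K$ has $c(n)$ words of length $n$, and it is decidable in deterministic linear time.

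\emph{Second group: all segments carry the same word.} Let $w=w_1\cdots w_n$ be any word over the alphabet of $K$, with $n\ge2$, and let $m=\lfloor n/2\rfloor$. Let $\nu$ be its middle letter if $n$ is odd, and the empty word otherwise. For $i\le m$, let the letter $g_i$ record $w_i$, $w_{n+1-i}$ and $\nu$, with a flag \emph{first} if $i=1$ and a flag \emph{last} if $i=m$. Using barred copies of these letters, set
\[
\fold(w)=g_1\cdots g_m\;\nu\;\bar g_m\cdots\bar g_1.
\]
The $i$th letter of this word determines $w_i$, and this defines the track used in the first group. The markers are the unbarred letters with the flag \emph{first}.

Local rules keep $\nu$ constant along the sequence. They also force each segment to consist of an unbarred run, then $\nu$, then a barred run, with the flags at the ends of the runs as above and nowhere else. We add two stacks. In one of them the unbarred letters are calls and the barred letters are returns, and in the other the roles are reversed. Middle letters are internal. In both stacks a letter $g$ may be matched only with $\bar g$.

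Two neighboring runs are matched from their junction outwards. The flag at the far end of the shorter run forces them to have equal lengths, and then they mirror each other. Hence a periodic point with a marker is a repetition of a single word $\fold(w)$.

\emph{Third group: this word belongs to $K$.} A deterministic automaton with several stacks can read $\fold(w)$ and decide whether $w\in K$, with a bounded number of operations per letter. It stores $w$ while it reads $g_1\cdots g_m$, and it runs the linear-time test at a constant speed while it reads the $m\ge n/3$ barred letters. We keep buffers in its finite control, as in Proposition~\ref{prop.buffer}. The buffers start empty, and the bottom chunk of each pile is marked, so that the automaton knows when a pile is empty. It then does at most one operation per stack and per letter, and it pops only symbols that it has pushed.

Annotate each letter with a transition of this automaton, and add its stacks to those of $X$. We require that the transitions of each segment form a path from the initial state to an accepting state, and that matched pushes and pops have equal symbols. By induction along a segment, the annotation is the true run of the automaton. Conversely, a repetition of a true accepting run satisfies these rules, because each pop is matched inside its segment.

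The periodic orbits of $X$ are thus exactly the repetitions of $\fold(w)$ for $w\in K$, each with a unique annotation. Such a sequence has one marker in every $|w|$ letters, so its least period is $|w|$. Distinct words give distinct orbits.
\end{proof}

Propositions~\ref{prop.count} and~\ref{prop.realize} give the following characterization.

\begin{theorem}\label{thm.zeta}
A power series is the zeta function of a multi-Dyck shift if and only if it equals
\[
\prod_{n\ge1}(1-z^n)^{-c(n)}
\]
for a linear-time countable sequence $c$. Each such series is the zeta function of a finite intersection of finite-type-Dyck shifts.
\end{theorem}

\begin{corollary}
A set $S$ of positive integers is the set of least periods of a multi-Dyck shift if and only if $\{1^n\mid n\in S\}$ is accepted in nondeterministic linear time.
\end{corollary}

\begin{example}
For $c(n)=1$, the zeta function is the generating series of integer partitions. It has the unit circle as a natural boundary, so it is not algebraic. By inclusion and exclusion, the zeta function of an intersection $X_1\cap\dots\cap X_k$ is an alternating product of the zeta functions of the unions of the $X_i$. Hence some finite union of sofic-Dyck shifts has a transcendental zeta function, although its language is context-free.
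\end{example}

The characterization of the factors of multi-Dyck shifts remains incomplete. Theorem~\ref{thm.sim} covers small complexity, and the shift of Proposition~\ref{prop.counter} has positive entropy. We do not know whether every effective shift of entropy zero is such a factor. The exponent $1/2$ comes from the cost of sorting in Lemma~\ref{lem.test}, and we have no proof that it is optimal. We have not determined the least possible $k$ in Theorem~\ref{thm.sim}.

\begin{thebibliography}{99}
\small
\bibitem{AM} R. Alur and P. Madhusudan. Adding nesting structure to words. \emph{J. ACM}, 56(3), 2009.
\bibitem{AS} N. Aubrun and M. Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.}, 126:35--63, 2013.
\bibitem{BBD} M.-P. B\'eal, M. Blockelet and C. Dima. Sofic-Dyck shifts. \emph{Theoret. Comput. Sci.}, 609:226--244, 2016. arXiv:1305.7413.
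\bibitem{BD} M.-P. B\'eal and C. Dima. $\mathbb N$-algebraicity of zeta functions of sofic-Dyck shifts. arXiv:1501.05843.
\bibitem{Berger} R. Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.}, 66, 1966.
\bibitem{Bollig} B. Bollig. On the expressive power of 2-stack visibly pushdown automata. \emph{Log. Methods Comput. Sci.}, 4(4), 2008.
\bibitem{BG} R. V. Book and S. A. Greibach. Quasi-realtime languages. \emph{Math. Systems Theory}, 4:97--111, 1970.
\bibitem{CGPV} A. Callard, P. Guillon, L. Paviet Salomon and P. Vanier. Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces. arXiv:2609.28207.
\bibitem{DR} J. Destombes and A. Romashchenko. Resource-bounded Kolmogorov complexity provides an obstacle to soficness of multidimensional shifts. arXiv:1805.03929.
\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.}, 78:731--764, 2012.
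\bibitem{Duval} J.-P. Duval. Factorizing words over an ordered alphabet. \emph{J. Algorithms}, 4:363--381, 1983.
\bibitem{Gacs} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.}, 103:45--267, 2001.
\bibitem{Hochman} M. Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.}, 176:131--167, 2009.
\bibitem{HM} M. Hochman and T. Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Ann. of Math.}, 171:2011--2038, 2010.
\bibitem{JV} E. Jeandel and P. Vanier. Characterizations of periods of multidimensional shifts. arXiv:1303.2462.
\bibitem{Kari} J. Kari. Reversibility and surjectivity problems of cellular automata. \emph{J. Comput. System Sci.}, 48:149--182, 1994.
\bibitem{Krieger} W. Krieger. On the uniqueness of the equilibrium state. \emph{Math. Systems Theory}, 8:97--104, 1974.
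\bibitem{KM} W. Krieger and K. Matsumoto. Zeta functions and topological entropy of the Markov-Dyck shifts. \emph{M\"unster J. Math.}, 4, 2011.
\bibitem{LMP} S. La Torre, P. Madhusudan and G. Parlato. A robust class of context-sensitive languages. In \emph{Proc. LICS}, 2007.
\bibitem{LM} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.
\bibitem{Mozes} S. Mozes. Tilings, substitution systems and dynamical systems generated by them. \emph{J. Analyse Math.}, 53:139--186, 1989.
\bibitem{Robinson} R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Invent. Math.}, 12:177--209, 1971.
\end{thebibliography}

\end{document}
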